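\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\slit}{\CC\setminus(-\infty,0]}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

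\begin{document}

\title[Spectral theory for processes with completely monotone jumps]{Spectral theory for L\'evy processes with completely monotone jumps killed upon hitting the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process, hitting time, Rogers function, spectral theory}

\begin{abstract}
Let $X_t$ be a one-dimensional L\'evy process with completely monotone jumps which hits points. We express the distribution of the hitting time of the origin, and the transition density of the process killed at that time, as integrals of generalised eigenfunctions. No symmetry, scaling or growth condition is assumed. For processes of unbounded variation the formulas hold for all $t>0$. For processes of bounded variation they hold beyond an explicit time, and we prove that for the hitting time this threshold cannot be lowered. Such expansions were known for symmetric processes and for strictly stable processes.
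\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to carry the results of Mucha~\cite{mucha} from strictly stable processes of index $\alpha\in(1,2)$ over to all L\'evy processes with completely monotone jumps that hit points. In~\cite{mucha} the tail of the hitting time $\tau_0$ of the origin is written as an integral of exponentially growing `generalised eigenfunctions'. The killed transition operators are expanded in the same functions, in a weak sense, against a class of analytic test functions. A remark in Section~2.1 of~\cite{mucha} predicts an extension to some processes with completely monotone jumps, under absolute integrability of $1/(1+\psi)$, where $\psi$ is the characteristic exponent, and under further technical conditions. We show that none of these conditions is needed, and we obtain the expansion of the transition density pointwise.

Formulas of this kind originate in the work of Kwa\'snicki~\cite{sym}. It covers a class of symmetric processes which contains all symmetric point-hitting processes with completely monotone jumps; asymptotic consequences were derived in~\cite{jk}. For stable processes, the density of $\tau_0$ was found in~\cite{peskir,simon} in the case of one-sided jumps and in~\cite{kkpw} in the two-sided case. For more general processes, estimates of the tail of $\tau_0$ under scaling conditions are given in~\cite{gr,glm}.

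Processes with completely monotone jumps were introduced by Rogers~\cite{rogers}. They include stable, tempered stable, hyperexponential and meromorphic processes, and the class is closed under independent sums and under adding a drift or a Brownian motion. Their exponents are studied in~\cite{pre,fluct}, where the \emph{spine}, the curve on which $\psi$ is positive, is described. Hitting times of points are named in~\cite{fluct} as an intended application. The parallel problem for a half-line was treated in~\cite{kk} for stable processes and in~\cite{sup} for completely monotone jumps. The pointwise formulas of~\cite{sup} require a growth condition, and a sector condition on the spine. We are not aware of an earlier general expansion in $\RR\setminus\{0\}$ for non-symmetric processes beyond~\cite{mucha}.

Let us indicate what changes without scaling. The Laplace transform of $\tau_0$ is $u_\lambda(-x)/u_\lambda(0)$, where $u_\lambda$ is the potential kernel. In the stable case $u_\lambda(0)$ is a power of $\lambda$ and the spine is a ray. In general one has to exclude complex zeros of $u_\lambda(0)$, which would add non-real eigenvalues to the expansion. Moreover, the spine may consist of infinitely many arcs ending on the imaginary axis, where $\psi$ is singular. For this reason we never move the contour of a Fourier integral onto the spine.

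\subsection{Main results}

Throughout the paper $X_t$ is a non-deterministic L\'evy process on $\RR$, with $\EE^0e^{i\xi X_t}=e^{-t\psi(\xi)}$, and $\tau_0=\inf\{t>0:X_t=0\}$. We assume that $X_t$ has \emph{completely monotone jumps}: the L\'evy measure has a density $\nu$ such that $\nu(x)$ and $\nu(-x)$ are completely monotone (possibly zero) on $(0,\infty)$. Our only other assumption is
\begin{equation}\label{eq:kesten}
\int_0^\infty\re\frac{1}{1+\psi(\xi)}\,d\xi<\infty .
\end{equation}
If it fails, then $\PP^x(\tau_0<\infty)=0$ for almost every $x$ (\cite{bertoin}, Theorem~II.16).

Let $\kappa=0$ if $X_t$ has unbounded variation. Otherwise let $\kappa$ be the reciprocal of the drift of $X_t$; we will see that the drift is then non-zero. Put
\[
T(x)=\max\{-\kappa x,0\}.
\]
Thus $T(x)=0$ unless $X_t$ has bounded variation and its drift points from $x$ towards the origin.

The function $\psi$ extends holomorphically to the half-plane $\re\xi>0$. Let $Z$ be the open set of those $\mu>0$ which are values of this extension. For $\mu\in Z$ the equation $\psi(\zeta)=\mu$ has exactly one solution $\zeta=\zeta(\mu)$ with $\re\zeta>0$, and $\psi'(\zeta)\ne0$ (Lemma~\ref{lem:omega}). We write
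\[
\zeta(\mu)=a+ib,\qquad \zeta'(\mu)=\frac1{\psi'(\zeta(\mu))}=|\zeta'(\mu)|e^{i\theta}.
\]
Define the function $G_\mu$ by
\begin{equation}\label{eq:G}
\int_\RR e^{i\xi x}G_\mu(x)\,dx=\frac{|\psi'(\zeta)|}{\psi(\xi)-\mu}-\frac{e^{i\theta}}{\xi-\zeta}+\frac{e^{-i\theta}}{\xi+\bar\zeta},\qquad\xi\in\RR,
\end{equation}
and the numbers $D>0$ and $\ph\in\RR$ by
\begin{equation}\label{eq:D}
De^{i\ph}=\max\{G_\mu(0^+)+\sin\theta,\ G_\mu(0^-)-\sin\theta\}+i\cos\theta .
\end{equation}
All of $a,b,\theta,D,\ph$ depend on $\mu$. The generalised eigenfunctions are
\[
F^-_\mu(x)=F^+_\mu(-x)=e^{bx}\cos(a|x|-\theta\sign x-\ph)-G_\mu(x)\sin\ph,\qquad x\ne0.
\]

\begin{theorem}\label{thm:hit}
Let $x\ne0$. On $(T(x),\infty)$ the distribution of $\tau_0$ has the density
\begin{equation}\label{eq:density}
\frac{\PP^x(\tau_0\in dt)}{dt}=\frac1\pi\int_Z e^{-t\mu}\,\frac{F^+_\mu(x)}{D(\mu)}\,d\mu ,
\end{equation}
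and the integral converges absolutely. Furthermore, for every $t>T(x)$,
\begin{equation}\label{eq:tail}
\PP^x(t<\tau_0<\infty)=\lim_{\eps\to0^+}\frac1\pi\int_{Z\cap(\eps,\infty)}\frac{e^{-t\mu}}{\mu}\,\frac{F^+_\mu(x)}{D(\mu)}\,d\mu .
\end{equation}
\end{theorem}

The second result describes the kernel of $P^0_tg(x)=\EE^x(g(X_t);\,t<\tau_0)$.

\begin{theorem}\label{thm:heat}
Let $x\ne0$ and $t>0$. On the set of $y\ne0$ such that $T(x)+T(-y)<t$, the measure $\PP^x(X_t\in dy;\,t<\tau_0)$ has the continuous density
\begin{equation}\label{eq:heat}
p^0_t(x,y)=\frac1\pi\int_Z e^{-t\mu}\,\frac{F^+_\mu(x)F^-_\mu(y)+e^{b(y-x)}\sin(ax)\sin(ay)}{\cos\theta}\,|\zeta'(\mu)|\,d\mu .
\end{equation}
The zeros of $\cos\theta$ are isolated in $Z$, and the integral converges absolutely.
\end{theorem}

In particular, for processes of unbounded variation both theorems hold for all $t>0$ and $x,y\ne0$. The range of $t$ in Theorem~\ref{thm:hit} is optimal for every process and every starting point.

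\begin{theorem}\label{thm:sharp}
If $T(x)>0$, then $t\mapsto\PP^x(\tau_0\le t)$ is not real-analytic at $t=T(x)$. Hence the distribution of $\tau_0$ does not have a density given by a convergent Laplace integral on any interval $(t_0,\infty)$ with $t_0<T(x)$.
\end{theorem}

The limit in~\eqref{eq:tail} cannot be dropped either: Example~\ref{ex:improper} shows that the integral may fail to converge absolutely at $\mu=0$. The following result shows that the above definitions make sense.

\begin{proposition}\label{prop:G}
For $\mu\in Z$, formula~\eqref{eq:G} holds with the bounded integrable function $G_\mu(x)=\int_{\{sx>0\}}e^{-sx}m_\mu(ds)$. Here $m_\mu$ is a finite non-negative measure on $\RR\setminus\{0\}$, given by the vague limit
\[
m_\mu(ds)=\lim_{\eps\to0^+}\frac{\sign s}{\pi}\,\im\frac{|\psi'(\zeta)|}{\psi(\eps-is)-\mu}\,ds .
\]
Moreover, $D\ge1$, $0\le G_\mu\le2D$ and $|F^\pm_\mu(x)|\le2+e^{\mp bx}$.
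\end{proposition}

\begin{remark}
For $\psi(\xi)=(e^{-i\theta}\xi)^\alpha$ with $\alpha\in(1,2)$ we have $Z=(0,\infty)$, $\zeta(\mu)=e^{i\theta}\mu^{1/\alpha}$ and $u_\lambda(0)=u_1(0)\lambda^{1/\alpha-1}$. By~\eqref{eq:uZ} below, $\ph=\pi-\frac\pi\alpha$ and $D=\cos\theta/\sin\frac\pi\alpha$. Thus $F_\mu^\pm(x)=F^\pm(\mu^{1/\alpha}x)$ with the functions $F^\pm$ of~\cite{mucha}, and
\[
\PP^x(\tau_0>t)=\frac{\alpha\sin\frac\pi\alpha}{\pi\cos\theta}\int_0^\infty\frac{e^{-ts^\alpha}}{s}\,F^+(sx)\,ds .
\]
This is Theorem~1.1 of~\cite{mucha}, up to two points. First, here $\theta=(2\PP^0(X_1>0)-1)\frac\pi2$, and reversing the sign of $\theta$ exchanges $F^+$ and $F^-$. Second, the factor $\alpha\sin\frac\pi\alpha$ appears in the proof in the 2019 preprint of~\cite{mucha}, but is missing from the statement there.
\end{remark}

\begin{remark}
The asymmetric Cauchy process has $\psi(\xi)=\xi(1+ic\log\xi)$ with $0<|c|\le\frac2\pi$. It satisfies~\eqref{eq:kesten} and has $\kappa=0$, although $1/(1+\psi)$ is not absolutely integrable. Our formulas hold for all $t>0$, with
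\[
\zeta=re^{i\omega},\qquad \mu=\frac{r(1-c\omega)}{\cos\omega},\qquad r=\exp\Bigl(-\frac{(1-c\omega)\tan\omega}{c}\Bigr),\qquad|\omega|<\frac\pi2 .
\]
\end{remark}

\subsection{Structure of the article}

Section~\ref{sec:pre} collects facts on potential kernels, on the zeros of $\lambda+\psi$ and on Laplace inversion. Proposition~\ref{prop:G} is proved in Section~\ref{sec:G}, Theorem~\ref{thm:heat} in Section~\ref{sec:heat}, and Theorems~\ref{thm:hit} and~\ref{thm:sharp} in Section~\ref{sec:hit}. The argument runs as follows.
\begin{itemize}
\item We rotate both halves of the real line in the Fourier integral for $u_\lambda$ by the same angle. This continues $u_\lambda(x)$ to $\lambda\in\slit$ and shows that $\re u_\lambda(0)>0$ there (Lemma~\ref{lem:cont}).
\item The rotation crosses at most one pole. This gives the boundary values of $u_\lambda(x)$ at $\lambda=-\mu$, which are real for almost every $\mu\notin Z$ (Lemmas~\ref{lem:Z}--\ref{lem:real}).
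\item Complete monotonicity bounds $u_\lambda(x)/u_\lambda(0)$ on the cut, and the Phragm\'en--Lindel\"of method extends the bound to the slit plane (Lemma~\ref{lem:bound}).
\item We invert the Laplace transform by folding the contour onto the cut.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We write $\hat G(\xi)=\int_\RR e^{i\xi x}G(x)dx$ and $r^-=\max\{-r,0\}$. A \emph{sector} is a set of the form $\{\xi:|\im\xi|\le C|\re\xi|\}$. For a function $S$ on $\slit$ and $\mu>0$, we put $S(-\mu)=\lim_{v\to0^+}S(-\mu+iv)$ when the limit exists. Constants $C$ may change from line to line.

\subsection{Functions with positive real part}

Let $\cP$ be the class of holomorphic functions $f$ on $\CC\setminus i\RR$ such that $f(-\bar w)=-\overline{f(w)}$, and $\re f(w)\ge0$ when $\re w>0$. By Herglotz's theorem, these are the functions
\begin{equation}\label{eq:herglotz}
f(w)=c_1w+ic_2+\int_\RR\Bigl(\frac1{w-is}-\frac{is}{1+s^2}\Bigr)\sigma_f(ds)
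\end{equation}
with $c_1\ge0$, $c_2\in\RR$, $\sigma_f\ge0$ and $\int(1+s^2)^{-1}\sigma_f(ds)<\infty$. We have $f(w)/w\to c_1$ as $w\to\infty$ in a sector. If $f\in\cP$, then $f(1/w)\in\cP$, and $1/f\in\cP$ unless $f=0$.

\begin{lemma}\label{lem:cm}
Suppose that $\xi R(\xi)\in\cP$, $R$ is bounded on $(0,1)$ and $\re R$ is integrable on $(1,\infty)$. Then there is a finite measure $m\ge0$ on $\RR\setminus\{0\}$ such that
\begin{equation}\label{eq:cm}
R(\xi)=\int\frac{\sign s}{s-i\xi}\,m(ds),\qquad\xi\in\CC\setminus i\RR .
\end{equation}
The function $G(x)=\int_{\{sx>0\}}e^{-sx}m(ds)$ is bounded and integrable, and $\hat G=R$ on $\RR\setminus\{0\}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:herglotz} to $f(\xi)=\xi R(\xi)$. For $\xi>0$ we get $\re R(\xi)=c_1+\int(\xi^2+s^2)^{-1}\sigma_f(ds)$. The assumptions imply that $c_1=0$, $\sigma_f(\{0\})=0$, and that $|s|^{-1}$ and $s^{-2}$ are $\sigma_f$-integrable. With $m(ds)=|s|^{-1}\sigma_f(-ds)$ we have $\xi R(\xi)=ic+\int|s|(\xi+is)^{-1}m(ds)$ for some $c\in\RR$. Letting $\xi\to0^+$ gives $c=\int\sign s\,m(ds)$, and~\eqref{eq:cm} follows. The last assertion follows from $\int|s|^{-1}m(ds)<\infty$ and Fubini's theorem.
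\end{proof}

\begin{lemma}\label{lem:pos}
Let $S$ be holomorphic in $\slit$ and real on $(0,\infty)$, with $\re S>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item A finite limit $S(-\mu)$ exists for almost every $\mu>0$. If $|S(-\mu)|\ge c>0$ for almost every $\mu$ near $\mu_0>0$, then $1/S$ is bounded near $-\mu_0$.
\item We have $1/|S(\rho e^{i\gamma})|\le C(1+\rho)/(\sqrt\rho\cos\frac\gamma2)$ for $\rho>0$ and $|\gamma|<\pi$.
\item Every interval $(\rho,2\rho)$ contains $r$ such that $\int_{-\pi}^\pi|S(re^{i\gamma})|d\gamma\le CS(\rho)$, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log S$ has bounded imaginary part. Transferred from the upper half-plane to the disc, it belongs to the Hardy space $H^2$. Hence it has finite non-tangential limits almost everywhere, and $\log|S|$ is the Poisson integral of its boundary values. This gives~(a). Part~(b) is Harnack's inequality for $\re S(w^2)$ in $\re w>0$.

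For~(c), apply~\eqref{eq:herglotz} to $f(w)=S(\rho w^2)$, $\re w>0$. Since $f(1)=S(\rho)$ is real, $f$ is a mixture, of total mass $S(\rho)$, of the functions $w$ and $(1-isw)/(w-is)$. The area integrals of their moduli over $|w|<2$ are bounded uniformly in $s$. It remains to use polar coordinates in $1<|w|<\sqrt2$.
\end{proof}

\subsection{L\'evy processes with completely monotone jumps}

By Rogers's theorem (\cite{rogers}; see also \cite{fluct}, Theorem~3.3), $\psi$ extends to $\CC\setminus i\RR$ so that $\psi(\xi)/\xi\in\cP$. In particular, $\psi(-\bar\xi)=\overline{\psi(\xi)}$. Let
\[
f_0(w)=w\psi(1/w)\in\cP,\qquad\sigma=\sigma_{f_0}.
\]
The constant $c_1$ of $f_0$ is $\psi(0)=0$, so $\psi(\xi)\to0$ as $\xi\to0$ in a sector. Since $X_t$ is not deterministic, $\sigma\ne0$, and therefore $\psi$ has no zeros in $\CC\setminus i\RR$.

For $\lambda>0$ the function $\xi/(\lambda+\psi(\xi))$ is the reciprocal of $\lambda/\xi+\psi(\xi)/\xi$, so it belongs to $\cP$. By~\eqref{eq:kesten}, Lemma~\ref{lem:cm} applies to $1/(1+\psi)$. Denote the resulting function by $u_1$, and put
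\[
u_1(0)=\max\{u_1(0^+),u_1(0^-)\},\qquad M=u_1(0^+)+u_1(0^-).
\]
Here $M$ is the total mass of the measure in~\eqref{eq:cm}. That formula gives
\begin{equation}\label{eq:growth}
|1+\psi(\xi)|\ge\frac{|\re\xi|}{M},\qquad\frac{\xi}{\psi(\xi)}\to i\kappa\quad\text{as $\xi\to\infty$ in a sector,}
\end{equation}
with $\kappa=u_1(0^+)-u_1(0^-)$. This is the number $\kappa$ from the introduction. Indeed, if $X_t$ has bounded variation and drift $c$, then $\psi(\xi)/\xi\to-ic$ as $\xi\to+\infty$, so $c\kappa=1$. Conversely, if $\kappa\ne0$, then~\eqref{eq:kesten} and~\eqref{eq:growth} give $\int_1^\infty\xi^{-2}\re\psi(\xi)d\xi<\infty$. By the L\'evy--Khintchine formula, there is then no Gaussian part and $\int_{-1}^1|x|\nu(x)dx<\infty$.

For $\lambda>0$ define
\begin{equation}\label{eq:u}
u_\lambda(x)=u_1(x)+\frac1{2\pi}\int_\RR e^{-i\xi x}k_\lambda(\xi)\,d\xi,\qquad k_\lambda=\frac1{\lambda+\psi}-\frac1{1+\psi}.
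\end{equation}
By~\eqref{eq:growth}, $k_\lambda(\xi)=O(\xi^{-2})$. Thus $u_\lambda-u_1$ is continuous, and $u_\lambda$ is a density of the potential measure $\int_0^\infty e^{-\lambda t}\PP^0(X_t\in dx)dt$. Lemma~\ref{lem:cm}, applied to $1/(\lambda+\psi)$, shows that $u_\lambda(0)=\sup_{x\ne0}u_\lambda(x)$. Let
\[
h_\lambda(x)=\frac{u_\lambda(-x)}{u_\lambda(0)},\qquad u^0_\lambda(x,y)=u_\lambda(y-x)-h_\lambda(x)u_\lambda(y).
\]
The next lemma is classical. We check the normalisation, because $u_\lambda$ may have a jump at~$0$.

\begin{lemma}\label{lem:laplace}
For $x\ne0$, $\lambda>0$ and bounded Borel $g$,
\[
\EE^xe^{-\lambda\tau_0}=h_\lambda(x),\qquad\int_0^\infty e^{-\lambda t}P^0_tg(x)\,dt=\int_\RR u^0_\lambda(x,y)g(y)\,dy .
\]
\end{lemma}

\begin{proof}
Let $h(x)=\EE^xe^{-\lambda\tau_0}$. By Theorem~II.16 and Corollary~II.18 in~\cite{bertoin}, condition~\eqref{eq:kesten} implies that $h(x)=cu_\lambda(-x)$ almost everywhere, for some $c>0$. As $h$ is $\lambda$-excessive, $h(x)=\lim_{q\to\infty}\int h(x+y)qu_{\lambda+q}(y)dy$. So the equality holds at every $x\ne0$, and we need to show that $h^*=\sup_{x\ne0}h(x)$ equals $1$.

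Fix $x\ne0$ with $h(x)>0$. The entrance times $\tau^{(n)}$ of $(-\frac1n,\frac1n)$, $n>1/|x|$, increase to $\tau_0$ by quasi-left continuity. The L\'evy measure has no atoms, so almost surely no jump lands at $0$, and $X_{\tau^{(n)}}\ne0$. The strong Markov property gives $h(x)\le h^*\EE^xe^{-\lambda\tau^{(n)}}\to h^*h(x)$, whence $h^*=1$. The second identity follows from the strong Markov property at $\tau_0$.
\end{proof}

\subsection{Auxiliary lemmas}

Let
\[
Q=\{\xi:\re\xi\,\im\xi>0\},\qquad\Omega=\{\xi\in\CC\setminus i\RR:\re\xi\,\im\xi\,\im\psi(\xi)\le0\}.
\]
The set $\Omega$ is invariant under $\xi\mapsto-\bar\xi$ and contains all points of $\CC\setminus i\RR$ at which $\psi$ is real. The proof of the next lemma is a Hilbert space form of the Schwarz--Pick argument. Uniqueness of $\zeta(\mu)$ is known from~\cite{fluct}.

\begin{lemma}\label{lem:omega}
\begin{enumerate}[label=\rm(\alph*)]
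\item If $\im\lambda>0$, then $\lambda+\psi$ has at most one zero in $Q$, counted with multiplicity. Such a zero lies in $\Omega$.
\item If $\mu\in Z$, then $\psi-\mu$ has exactly one zero $\zeta$ with $\re\zeta>0$, and it is simple. If $\xi_n\in\Omega$, $\re\xi_n>0$ and $\psi(\xi_n)\to\mu$, then $\xi_n\to\zeta$.
\item For every $\eps>0$ there is $C_\eps\ge0$ such that for all $\xi\in\Omega$,
\[
\Bigl|\frac{\xi\psi'(\xi)}{\psi(\xi)}-1\Bigr|\le1,\qquad\frac16\le\frac{|\psi(\xi)|}{|\psi(|\xi|)|}\le6,\qquad|\xi-i\kappa\psi(\xi)|\le\eps|\psi(\xi)|+C_\eps .
\]
In particular, if $\psi(\xi)$ stays in a compact subset of $\CC\setminus\{0\}$, then so does $\xi\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\CC\setminus i\RR$ let $e_\xi(s)=1/(\xi^{-1}-is)$, an element of $L^2(\sigma)$. Formula~\eqref{eq:herglotz} for $f_0$ gives
\begin{equation}\label{eq:B}
\int e_\xi e_\eta\,d\sigma=\frac{\eta\psi(\xi)-\xi\psi(\eta)}{\xi-\eta},\qquad\int e_\xi^2\,d\sigma=\xi\psi'(\xi)-\psi(\xi).
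\end{equation}
Since $\overline{e_\xi}=-e_{-\bar\xi}$, it follows that
\begin{equation}\label{eq:norm}
\|e_\xi\|^2=\re\psi(\xi)+\frac{\im\xi}{\re\xi}\,\im\psi(\xi).
\end{equation}
Thus $\|e_\xi\|^2\le\re\psi(\xi)$ on $\Omega$.

(a) At a zero $\xi\in Q$ we have $\im\psi(\xi)<0$, so $\xi\in\Omega$ and $\|e_\xi\|^2<|\lambda|$. For two zeros $\xi,\eta\in Q$, or a multiple zero $\xi=\eta$, formula~\eqref{eq:B} would give $\int e_\xi e_\eta d\sigma=\lambda$. This contradicts the Cauchy--Schwarz inequality.

(b) Let $\zeta$ be any zero with $\re\zeta>0$. Then $\|e_\zeta\|^2=\mu$ and $\limsup\|e_{\xi_n}\|^2\le\mu$. Since $|\xi_n+\bar\zeta|\ge\re\zeta$,
\[
\int e_{\xi_n}\overline{e_\zeta}\,d\sigma=\mu+\frac{\bar\zeta(\psi(\xi_n)-\mu)}{\xi_n+\bar\zeta}\to\mu .
\]
Hence $\|e_{\xi_n}-e_\zeta\|\to0$. Passing to almost everywhere convergent subsequences, we see that $\xi_n\to\zeta$. Constant sequences give uniqueness. If $\psi'(\zeta)=0$, then $\int e_\zeta^2d\sigma=-\|e_\zeta\|^2$, so $e_\zeta$ is purely imaginary $\sigma$-almost everywhere. This is impossible, as $\re e_\zeta>0$.

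(c) The first estimate follows from~\eqref{eq:B} and~\eqref{eq:norm}. With $\eta=r=|\xi|$, the same formulas give
\[
|r\psi(\xi)-\xi\psi(r)|^2\le4r^2|\psi(\xi)|\re\psi(r).
\]
Therefore $(|\psi(\xi)|-|\psi(r)|)^2\le4|\psi(\xi)||\psi(r)|$, which implies the second estimate. By this estimate and~\eqref{eq:growth}, a subset of $\Omega$ is bounded if and only if $\psi$ is bounded on it. The last display can also be written as
\[
\Bigl|\frac{\xi}{\psi(\xi)}-\frac r{\psi(r)}\Bigr|^2\le4\Bigl|\frac\xi{\psi(\xi)}\Bigr|\re\frac r{\psi(r)} .
\]
Since $r/\psi(r)\to i\kappa$, we get $\xi/\psi(\xi)\to i\kappa$ as $\xi\to\infty$ in $\Omega$. This proves the third estimate.
\end{proof}

We use one deeper fact from~\cite{fluct}. By Theorem~4.2(d) there, the part of the spine $\{\xi:\re\xi>0,\ \psi(\xi)\in(0,\infty)\}$ lying in $r\le|\xi|\le2r$ has length at most $Cr$, for every $r>0$. The map $\mu\mapsto\zeta(\mu)$ is an injective parametrisation of the spine, and $|\zeta(\mu)|\le C(1+\mu)$ by Lemma~\ref{lem:omega}(c). Summing over dyadic annuli, we obtain
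\begin{equation}\label{eq:length}
\int_{Z\cap(0,\rho)}|\zeta'(\mu)|\,d\mu\le C(1+\rho),\qquad\rho>0 .
\end{equation}
This is needed only for Theorem~\ref{thm:heat}.

\begin{lemma}\label{lem:inv}
Let $\Pi\ge0$ be a measure on $[0,\infty)$ whose Laplace transform $S$ is finite on $(0,\infty)$. Suppose that $S$ extends holomorphically to $\slit$ and is bounded near each point of $(-\infty,0)$. Let $T\ge0$ and
\[
I(\rho)=\int_{-\pi}^\pi|S(\rho e^{i\gamma})|\,e^{-T\rho(\cos\gamma)^-}d\gamma .
\]
Assume that $\liminf_{\rho\to\infty}I(\rho)<\infty$, that $\eps_nI(\eps_n)\to0$ for a sequence $\eps_n\to0^+$, and that the integrals
\[
f_n(t)=-\frac1\pi\int_{\eps_n}^\infty e^{-t\mu}\im S(-\mu)\,d\mu
\]
converge absolutely for $t>T$. Then $f_n\to\Pi$ in the sense of distributions on $(T,\infty)$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty((T,\infty))$ let $\tilde\chi(\lambda)=\int e^{\lambda t}\chi(t)dt$. Then $|\tilde\chi(\lambda)|\le C|\lambda|^{-2}e^{-T(\re\lambda)^-}$ for $\re\lambda\le1$. By Fourier inversion and Fubini's theorem,
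\[
\int\chi\,d\Pi=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}S(\lambda)\tilde\chi(\lambda)\,d\lambda .
\]
Apply Cauchy's theorem in $\{\re\lambda<1,\ \eps_n<|\lambda|<\rho\}\setminus(-\infty,0]$. The two sides of the cut are reached by Fatou's theorem and bounded convergence. Since $S(\bar\lambda)=\overline{S(\lambda)}$, they contribute $-\frac1\pi\int_{\eps_n}^\rho\tilde\chi(-\mu)\im S(-\mu)d\mu$. The outer arcs contribute $O(I(\rho)/\rho)$, and the inner circle $O(\eps_nI(\eps_n))$. Letting $\rho\to\infty$ along a suitable sequence, we get $\int\chi\,d\Pi=\int\chi f_n\,dt+O(\eps_nI(\eps_n))$.
\end{proof}

\section{Properties of the function $G_\mu$}\label{sec:G}

The operation $\Delta$ used below is a version of the difference quotient of Rogers functions from~\cite{pre,sup}. Its symmetric counterpart serves the same purpose in~\cite{sym}.

\begin{proof}[Proof of Proposition~\ref{prop:G}]
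Write $\zeta'=\zeta'(\mu)$. The right-hand side of~\eqref{eq:G}, multiplied by $|\zeta'|$, is
\begin{equation}\label{eq:R}
R_\mu(\xi)=\frac1{\psi(\xi)-\mu}-\frac{\zeta'}{\xi-\zeta}+\frac{\overline{\zeta'}}{\xi+\bar\zeta}.
\end{equation}
By Lemma~\ref{lem:omega}(b), $R_\mu$ is holomorphic in $\CC\setminus i\RR$. It is bounded on $(0,1)$. As $\xi\to+\infty$ we have $R_\mu(\xi)=1/(1+\psi(\xi))-2i\im\zeta'/\xi+O(\xi^{-2})$, so $\re R_\mu$ is integrable on $(1,\infty)$.

We claim that $\xi R_\mu(\xi)\in\cP$. Let $w=1/\xi$ and $w_0=1/\zeta$. For $f\in\cP$, let $\ell_f$ be the affine function which agrees with $f$ at $w_0$ and $-\bar w_0$. By~\eqref{eq:herglotz},
\[
\Delta f(w):=-\frac{f(w)-\ell_f(w)}{(w-w_0)(w+\bar w_0)}=\int_\RR\frac1{w-is}\,\frac{\sigma_f(ds)}{|w_0-is|^2},
\]
so $\Delta f\in\cP$. We have $\ell_{f_0}(w)=\mu w$ and $\Delta f_0\ne0$. Hence $f_1=1/\Delta f_0\in\cP$, and
\[
\frac{\xi}{\psi(\xi)-\mu}=\frac1{f_0(w)-\mu w}=\Delta f_1(w)-\frac{\ell_{f_1}(w)}{(w-w_0)(w+\bar w_0)}.
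\]
On the other hand,
\[
\frac\xi{\psi(\xi)-\mu}=\xi R_\mu(\xi)+\frac{\zeta'}{1-\zeta w}-\frac{\overline{\zeta'}}{1+\bar\zeta w}.
\]
Thus $\xi R_\mu(\xi)-\Delta f_1(w)$ is a rational function of $w$ which has no poles and vanishes at infinity. It is therefore zero, and the claim follows.

Lemma~\ref{lem:cm} now gives the representation of $G_\mu$. The formula for $m_\mu$ is Stieltjes inversion in~\eqref{eq:cm}, since the sum of the last two terms in~\eqref{eq:R} is real on $i\RR$. The maximum in~\eqref{eq:D} is at least $|\sin\theta|$ and at least $\frac12(G_\mu(0^+)+G_\mu(0^-))$. Hence $D\ge1$ and $G_\mu\le2D$. Finally, $|\sin\ph|\le1/D$, which gives the bound on $F^\pm_\mu$.
\end{proof}

\section{Spectral expansion of transition operators $P^0_t$}\label{sec:heat}

\subsection{Contour deformation}

For $|\beta|<\frac\pi2$ and $L>0$, let $\Gamma_{\beta,L}$ be the broken line through
\[
-\infty,\quad-L,\quad-L(1+i\tan\beta),\quad L(1+i\tan\beta),\quad L,\quad+\infty .
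\]
We always take $L>2M|\lambda-1|$. Then, by~\eqref{eq:growth},
\begin{equation}\label{eq:far}
\Bigl|\frac{\lambda+\psi(\xi)}{1+\psi(\xi)}-1\Bigr|\le\frac12,\qquad|k_\lambda(\xi)|\le\frac{2M^2|\lambda-1|}{|\re\xi|^2}\qquad\text{if }|\re\xi|\ge L .
\end{equation}
Call $\beta$ \emph{admissible} for $\lambda\in\slit$ if $|\Arg\lambda-\beta|<\frac\pi2$; for example, $\beta=\frac12\Arg\lambda$ is admissible. If $\xi=re^{i\beta}$, with $r$ of either sign, then $\re(e^{-i\beta}\psi(\xi))=r\re(\psi(\xi)/\xi)\ge0$. So for admissible $\beta$,
\begin{equation}\label{eq:near}
\re\bigl(e^{-i\beta}(\lambda+\psi(re^{i\beta}))\bigr)\ge|\lambda|\cos(\Arg\lambda-\beta)>0,\qquad r\in\RR .
\end{equation}
This rotation resembles complex scaling in the theory of Schr\"odinger operators.

\begin{lemma}\label{lem:cont}
For every $x\in\RR$ the formula
\begin{equation}\label{eq:cont}
u_\lambda(x)=u_1(x)+\frac1{2\pi}\int_{\Gamma_{\beta,L}}e^{-i\xi x}k_\lambda(\xi)\,d\xi,\qquad\beta\text{ admissible},
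\end{equation}
extends $u_\lambda(x)$ holomorphically to $\lambda\in\slit$, and $\re u_\lambda(0)>0$. Consequently, $h_\lambda(x)$ and $u^0_\lambda(x,y)$ extend to the same domain. For $\lambda=\rho e^{i\gamma}$ with $|\gamma|<\pi$,
\begin{equation}\label{eq:crude}
\log^+|h_\lambda(x)|\le C_x\,\frac{1+\rho+|\log\rho|}{\cos\frac\gamma2}.
\end{equation}
\end{lemma}

\begin{proof}
The admissible $\beta$ form an open interval. By~\eqref{eq:far}, \eqref{eq:near} and Cauchy's theorem, the integral does not depend on $\beta$ or $L$. It is holomorphic in $\lambda$, and for $\lambda>0$, $\beta=0$ we recover~\eqref{eq:u}.

Take $x=0$ and let $L\to\infty$. By~\eqref{eq:far}, the parts of the contour with $|\re\xi|\ge L$ contribute $O(1/L)$. If $m$ is the measure in~\eqref{eq:cm} for $1/(1+\psi)$ and $z=re^{i\beta}$, $r\to\infty$, then
\[
\frac1{2\pi}\int_{-z}^z\frac{d\xi}{1+\psi(\xi)}=\frac1\pi\int\arctan\frac z{|s|}\,m(ds)\to\frac M2
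\]
by bounded convergence. Since $u_1(0)-M/2=|\kappa|/2$, we obtain
\[
u_\lambda(0)=\frac{|\kappa|}2+\lim_{N\to\infty}\frac1{2\pi}\int_{-N}^N\frac{dr}{e^{-i\beta}(\lambda+\psi(re^{i\beta}))}.
\]
By~\eqref{eq:near}, $\re u_\lambda(0)>0$.

Finally, take $\beta=\gamma/2$, $\delta=\cos\beta$ and $L=3M(1+\rho)$. On the contour, $|e^{-i\xi x}|\le e^{L|x|/\delta}$. The slanted segment has length $2L/\delta$, and $|k_\lambda|\le(1+\rho^{-1})/\delta$ on it. The integral of $|k_\lambda|$ over the rest of the contour is at most $C/\delta$. Together with Lemma~\ref{lem:pos}(b), this gives~\eqref{eq:crude}.
\end{proof}

Since $u_{\bar\lambda}(x)=\overline{u_\lambda(x)}$, it is enough to study the cut from above.

\subsection{Boundary values}

\begin{lemma}\label{lem:Z}
Let $\mu\in Z$. Then $u_\lambda(x)$ is bounded near $-\mu$, locally uniformly in $x\in\RR$. For $x\ne0$,
\begin{equation}\label{eq:uZ}
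\frac{u_{-\mu}(x)}{|\zeta'(\mu)|}=G_\mu(x)-ie^{bx}e^{-i(a|x|-\theta\sign x)},\qquad\frac{u_{-\mu}(0)}{|\zeta'(\mu)|}=De^{-i\ph}.
\end{equation}
In particular,
\begin{equation}\label{eq:imh}
-\im h_{-\mu}(x)=\frac{F^+_\mu(x)}{D}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\beta_0\in(|\Arg\zeta|,\frac\pi2)$ and $L>2M(\mu+2)$. Let $\lambda$ be close to $-\mu$, with $\im\lambda>0$, and let $\beta>\beta_0$ be admissible. A zero of $\lambda+\psi$ between $\Gamma_{\beta_0,L}$ and $\Gamma_{\beta,L}$ would lie in $Q$, hence in $\Omega$. Its distance from $\{\zeta,-\bar\zeta\}$ would be bounded below independently of $\lambda$. By Lemma~\ref{lem:omega}(b), there is no such zero when $\lambda$ is close enough to $-\mu$. Thus~\eqref{eq:cont} holds with the fixed contour $\Gamma_{\beta_0,L}$, on which $\psi\ne\mu$. This proves boundedness and allows us to set $\lambda=-\mu$.

Write
\[
k_{-\mu}(\xi)=R_\mu(\xi)-\frac1{1+\psi(\xi)}+\frac{\zeta'}{\xi-\zeta}-\frac{\overline{\zeta'}}{\xi+\bar\zeta},
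\]
and integrate term by term for $x\ne0$, truncating symmetrically at infinity. For the first two terms the contour can be moved to $\RR$, and Fourier inversion gives $|\zeta'|G_\mu(x)-u_1(x)$. The point $\zeta$ lies below the contour and $-\bar\zeta$ lies above it. By Jordan's lemma, the last two terms give $-i\zeta'e^{-i\zeta x}$ if $x>0$, and $-i\overline{\zeta'}e^{i\bar\zeta x}$ if $x<0$. This is the first formula in~\eqref{eq:uZ}.

Its limits at $0^\pm$ are $G_\mu(0^\pm)\pm\sin\theta-i\cos\theta$. Since $u_{-\mu}-u_1$ is continuous, $u_{-\mu}(0)$ is the one-sided limit with the larger real part. This is the second formula. Dividing the two formulas gives~\eqref{eq:imh}.
\end{proof}

If $\lambda+\psi$ has no real zeros, we denote by $A_\lambda(x)$ the right-hand side of the first formula in~\eqref{eq:u}, that is, the expression with the integral taken over $\RR$.

\begin{lemma}\label{lem:pole}
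Let $\mu_0\in(0,\infty)\setminus Z$. There is a disc $U$ centred at $-\mu_0$, with $0\notin\overline U$, such that $A_\lambda(x)$ is bounded on $U\times\RR$ and holomorphic in $\lambda\in U$, and the following holds. For $\lambda\in U$ with $\im\lambda>0$, the function $\lambda+\psi$ has a zero $\xi_\lambda\in Q$, which is holomorphic in $\lambda$, and
\begin{equation}\label{eq:pole}
u_\lambda(x)=A_\lambda(x)-i\sign(\im\xi_\lambda)\,\frac{e^{-i\xi_\lambda x}}{\psi'(\xi_\lambda)},\qquad x\in\RR .
\end{equation}
\end{lemma}

\begin{proof}
The set $\psi(\RR)$ is closed by~\eqref{eq:growth}. It contains $0$ but not $\mu_0$. Choose $U$ with closure disjoint from $-\psi(\RR)$. The assertions about $A_\lambda$ are then clear.

The function $\Theta_\lambda=(\lambda+\psi)/(1+\psi)$ tends to $1$ at $\pm\infty$. Its winding number about $0$ along $\RR$ does not depend on $\lambda\in U$. For $\lambda=-\mu_0$ we have $\Theta_\lambda(0)<0$ and $\Theta_\lambda(-\xi)=\overline{\Theta_\lambda(\xi)}$, so this winding number is odd.

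Let $\im\lambda>0$ and let $\beta$ be admissible; then $\beta>0$. Along $\Gamma_{\beta,L}$ the winding number is zero, because $\Theta_\lambda$ omits $(-\infty,0]$ there. Indeed, on the slanted segment the numerator and the denominator lie in the same open half-plane by~\eqref{eq:near}, and elsewhere~\eqref{eq:far} applies.

The difference $\RR-\Gamma_{\beta,L}$ bounds a positively oriented triangle in the first quadrant and a negatively oriented triangle in the third. By the argument principle, one of them contains a zero of $\lambda+\psi$. By Lemma~\ref{lem:omega}(a), this zero is simple and unique in $Q$, and hence it is holomorphic in $\lambda$. The residue theorem gives~\eqref{eq:pole}.
\end{proof}

\begin{lemma}\label{lem:real}
For almost every $\mu\in(0,\infty)\setminus Z$, the zero $\xi_{-\mu+iv}$ converges as $v\to0^+$ to a point $\zeta(\mu)=ib$ with $b\in\RR\setminus\{0\}$. For all $x\in\RR$ the limit $u_{-\mu}(x)$ exists and is real, and
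\[
u_{-\mu}(0)\ge|b|/\mu,\qquad0\le u_{-\mu}(x)\le(1+e^{bx})u_{-\mu}(0).
\]
\end{lemma}

\begin{proof}
It suffices to consider $\mu\notin Z$ with $-\mu$ in one disc $U$ of Lemma~\ref{lem:pole}. By Lemma~\ref{lem:pos}(a), we may assume that $u_{-\mu}(0)$ exists and is finite. Put $\eta_v=\xi_{-\mu+iv}$. By~\eqref{eq:pole} with $x=0$, the function $1/\psi'(\eta_v)$ has a finite limit $p$. Since $d\eta_v/dv=-i/\psi'(\eta_v)$, we get
\[
\eta_v=\zeta-ipv+o(v)
\]
for some $\zeta$. By Lemma~\ref{lem:omega}(c), $\zeta\ne0$. Since $\mu\notin Z$, we must have $\zeta=ib$ with $b$ real.

The first estimate in Lemma~\ref{lem:omega}(c) gives $\re(\mu p/\zeta)\ge\frac12$, so $\im p\ne0$. Thus the approach to $\zeta$ is non-tangential: $|\eta_v^{-1}-\zeta^{-1}|\le C|\re\eta_v^{-1}|$ for small $v$. With $e_\zeta(s)=1/(\zeta^{-1}-is)$, it follows that $|e_{\eta_v}|\le(1+C)|e_\zeta|$. Fatou's lemma and~\eqref{eq:norm} give $\|e_\zeta\|^2\le\mu$. Hence $e_{\eta_v}\to e_\zeta$ in $L^2(\sigma)$. Since $e_\zeta$ is purely imaginary, \eqref{eq:B} yields
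\[
\eta_v\psi'(\eta_v)\to c_0:=\mu-\|e_\zeta\|^2 .
\]
Therefore $\zeta=c_0p$ and $0<c_0\le\mu$.

Let $w=1/\xi$, $w_0=1/\zeta$ and $E(w)=\int(w-is)^{-1}|e_\zeta(s)|^2\sigma(ds)$, a non-zero element of $\cP$. Put $\eta=\eta_v$ in~\eqref{eq:B}, let $v\to0^+$, and use $e_\xi=e_\zeta+(w_0-w)e_\xi e_\zeta$. This gives
\[
f_0(w)-\mu w=(w_0-w)\Bigl(\mu+\int e_\xi e_\zeta\,d\sigma\Bigr)=(w_0-w)\bigl(c_0+(w-w_0)E(w)\bigr).
\]
Consequently, the function $R(\xi)=1/(\psi(\xi)-\mu)-p/(\xi-\zeta)$ satisfies
\[
\xi R(\xi)=\frac1{f_0(w)-\mu w}-\frac1{c_0(w_0-w)}=\frac1{c_0\bigl(c_0/E(w)+w-w_0\bigr)} .
\]
This belongs to $\cP$, because $w_0$ is imaginary. As $p$ is imaginary, $\re R$ is integrable on $(1,\infty)$, and $R$ is bounded on $(0,1)$. So $R=\hat G$ with $G$ as in Lemma~\ref{lem:cm}.

Now $p/(\xi-\zeta)$ is the transform of $-(|b|/c_0)e^{bx}\mathbf 1_{\{bx<0\}}$. Thus $A_{-\mu}(x)=G(x)-(|b|/c_0)e^{bx}\mathbf 1_{\{bx<0\}}$ for $x\ne0$. The residue term in~\eqref{eq:pole} converges to $(|b|/c_0)e^{bx}$, and we conclude that
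\[
u_{-\mu}(x)=G(x)+\frac{|b|}{c_0}\,e^{bx}\mathbf 1_{\{bx>0\}},\qquad x\ne0 .
\]
Again $u_{-\mu}-u_1$ is continuous, so $u_{-\mu}(0)$ is the larger of the two one-sided limits. The asserted bounds follow.
\end{proof}

By Lemma~\ref{lem:omega}(c), $|\zeta'(\mu)|\ge|\zeta(\mu)|/(2\mu)$ on $Z$. Combining this with Proposition~\ref{prop:G} and Lemmas~\ref{lem:Z} and~\ref{lem:real}, we find that for almost every $\mu>0$ and all $x$,
\begin{equation}\label{eq:cut}
|u_{-\mu}(0)|\ge\frac{|\zeta(\mu)|}{2\mu},\qquad|h_{-\mu}(x)|\le2+e^{-bx}.
\end{equation}
In both cases $\zeta(\mu)$ is a limit of points $\xi\in\Omega$ with $\psi(\xi)\to\mu$. So Lemma~\ref{lem:omega}(c) shows that $|\zeta(\mu)|$ is locally bounded away from zero, and that
\begin{equation}\label{eq:b}
-bx\le(T(x)+\eps|x|)\mu+C_\eps|x| .
\end{equation}

\subsection{Estimates in the slit plane}

\begin{lemma}\label{lem:bound}
The functions $h_\lambda(x)$ and $u^0_\lambda(x,y)$ are bounded near each point of $(-\infty,0)$, locally uniformly in $x,y\in\RR$. For $\eps>0$, $x\in\RR$ and $\lambda\in\slit$,
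\begin{equation}\label{eq:bound}
|h_\lambda(x)|\le3\exp\bigl(C_\eps|x|+(T(x)+\eps|x|)(\re\lambda)^-\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:cut} and Lemma~\ref{lem:pos}(a), $1/u_\lambda(0)$ is bounded near every point $-\mu_0<0$. If $\mu_0\in Z$, the first assertion follows from Lemma~\ref{lem:Z}. If $\mu_0\notin Z$, then by~\eqref{eq:pole},
\[
u_\lambda(x)=B_\lambda(x)+u_\lambda(0)e^{-i\xi_\lambda x},\qquad B_\lambda(x)=A_\lambda(x)-A_\lambda(0)e^{-i\xi_\lambda x}.
\]
Here $\xi_\lambda$ is bounded by Lemma~\ref{lem:omega}(c). Hence $B_\lambda(x)$ and $h_\lambda(x)$ are bounded, locally uniformly in $x$. In $u^0_\lambda$ the terms proportional to $u_\lambda(0)$ cancel:
\[
u^0_\lambda(x,y)=B_\lambda(y-x)-B_\lambda(-x)e^{-i\xi_\lambda y}-h_\lambda(x)B_\lambda(y).
\]
This proves the first assertion.

Estimate~\eqref{eq:bound} is trivial for $x=0$. For $x\ne0$ and $\re\lambda\ge0$ we have $|h_\lambda(x)|\le1$ by Lemma~\ref{lem:laplace}. In the quadrant $\frac\pi2<\Arg\lambda<\pi$ consider the subharmonic function
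\[
V(\lambda)=\log^+\bigl|\tfrac13h_\lambda(x)\exp\bigl((T(x)+\eps|x|)\lambda-C_\eps|x|\bigr)\bigr| .
\]
It tends to $0$ at each point of the positive imaginary axis. Near each point of $(-\infty,0)$ the holomorphic function inside the modulus is bounded. By~\eqref{eq:cut} and~\eqref{eq:b}, its boundary values have modulus at most $1$ almost everywhere. Hence $V$ tends to $0$ at these points too.

Fix $\lambda_0$ in the quadrant, and intersect the quadrant with $\{1/\rho<|\lambda|<\rho\}$ for large $\rho$. In logarithmic coordinates this is a rectangle of height $\frac\pi2$. By comparison with a half-strip, the harmonic measure at $\lambda_0$ has density at most $C\rho^{-2}|\sin2\gamma|$ on each circular arc, with respect to $\gamma=\Arg\lambda$. Since $|\sin2\gamma|\le4\cos\frac\gamma2$, estimate~\eqref{eq:crude} gives
\[
V(\lambda_0)\le C\rho^{-2}(1+\rho+\log\rho).
\]
Letting $\rho\to\infty$ we obtain $V(\lambda_0)=0$, which is~\eqref{eq:bound}.
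\end{proof}

\subsection{Generalised eigenfunction expansion}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The function $|\zeta'|\cos\theta=da/d\mu$ is real-analytic on $Z$. Suppose that it vanishes on a component $(\mu_1,\mu_2)$ of $Z$. Then $a$ is a positive constant there, and $\zeta(\mu)$ stays bounded as $\mu\to\mu_1^+$. So $\psi$ takes the value $\mu_1$ in $\re\xi>0$. This is impossible, since $\mu_1\notin Z$ and $\psi$ has no zeros there. Hence the zeros of $\cos\theta$ are isolated.

Let $x,y\ne0$, $\mu\in Z$ and $\cos\theta\ne0$. As in~\cite{sym,mucha}, we use the identity
\[
\im\frac{z_1z_2}{z_0}=\frac{\im z_1\im z_2}{\im z_0}+\frac{\im(z_1/z_0)\im(z_2/z_0)}{\im(1/z_0)},\qquad\im z_0\ne0 .
\]
(Both sides are real-bilinear in $z_1,z_2$, and they agree for $z_1,z_2\in\{1,z_0\}$.) By~\eqref{eq:uZ}, $\im u_{-\mu}(x)=-|\zeta'|N(x)$ with $N(x)=e^{bx}\cos(ax-\theta)$, also at $x=0$. Furthermore, $\im(1/u_{-\mu}(0))=\cos\theta/(|\zeta'|D^2)$. With~\eqref{eq:imh}, we get
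\begin{align*}
-\frac{\im u^0_{-\mu}(x,y)}{|\zeta'|}&=N(y-x)-\frac{N(-x)N(y)}{\cos\theta}+\frac{F^+_\mu(x)F^-_\mu(y)}{\cos\theta}\\
&=\frac{e^{b(y-x)}\sin(ax)\sin(ay)+F^+_\mu(x)F^-_\mu(y)}{\cos\theta}.
\end{align*}
For almost every $\mu\notin Z$ we have $\im u^0_{-\mu}(x,y)=0$ for all $x,y$, by Lemma~\ref{lem:real}. So the right-hand side of~\eqref{eq:heat} is $-\frac1\pi\int_0^\infty e^{-t\mu}\im u^0_{-\mu}(x,y)d\mu$.

To estimate the integrand for $\mu\in Z$, write
\[
\im u^0_{-\mu}(x,y)=\im u_{-\mu}(y-x)-\re h_{-\mu}(x)\im u_{-\mu}(y)-\im h_{-\mu}(x)\re u_{-\mu}(y).
\]
By Proposition~\ref{prop:G} and Lemma~\ref{lem:Z}, $|\im h_{-\mu}(x)|\le(2+e^{-bx})/D$ and $|u_{-\mu}(y)|\le|\zeta'|D(2+e^{by})$. Hence
\begin{equation}\label{eq:imu0}
|\im u^0_{-\mu}(x,y)|\le3|\zeta'(\mu)|(2+e^{-bx})(2+e^{by}).
\end{equation}

Fix $x\ne0$, $t_0>0$, and a compact set $K$ of points $y\ne0$ with $T(x)+T(-y)<t_0$. Choose $\eps>0$ and $T<t_0$ so that $T(x)+T(-y)+\eps(|x|+|y|)\le T$ on $K$. By~\eqref{eq:b}, the right-hand side of~\eqref{eq:imu0} is at most $C|\zeta'(\mu)|e^{T\mu}$ for $y\in K$. By~\eqref{eq:length}, the integral in~\eqref{eq:heat} converges absolutely, and it is continuous in $(t,y)\in(T,\infty)\times K$.

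Let $g\ge0$ be continuous and supported in $K$. We apply Lemma~\ref{lem:inv} to $\Pi(dt)=P^0_tg(x)dt$, for which $S(\lambda)=\int u^0_\lambda(x,y)g(y)dy$. We have
\[
u^0_\lambda(x,y)=u_\lambda(0)\bigl(h_\lambda(x-y)-h_\lambda(x)h_\lambda(-y)\bigr),\qquad T(x-y)\le T(x)+T(-y).
\]
By Lemma~\ref{lem:bound}, $S$ is bounded near each point of $(-\infty,0)$, and $|S(\lambda)|\le C|u_\lambda(0)|e^{T(\re\lambda)^-}$. By Lemma~\ref{lem:pos}(c), every interval $(\rho,2\rho)$ contains $r$ with $I(r)\le Cu_\rho(0)$.

The function $u_\rho(0)$ is non-increasing in $\rho$, so $\liminf_{r\to\infty}I(r)<\infty$. Moreover, $\rho u_\rho(0)\to0$ as $\rho\to0^+$. This follows from~\eqref{eq:u} by dominated convergence, because $|\rho k_\rho(\xi)|\le C/(1+\xi^2)$ for $\rho\le1$, and $\psi(\xi)\ne0$ for real $\xi\ne0$. Thus all assumptions of Lemma~\ref{lem:inv} hold. With Fubini's theorem, it gives
\[
P^0_tg(x)=\int_\RR\Bigl(-\frac1\pi\int_0^\infty e^{-t\mu}\im u^0_{-\mu}(x,y)\,d\mu\Bigr)g(y)\,dy
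\]
for almost every $t>T$. Both sides are right-continuous in $t$, so the equality holds at $t=t_0$.
\end{proof}

\section{Hitting time}\label{sec:hit}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Fix $T>T(x)$. By~\eqref{eq:imh} and Lemma~\ref{lem:real},
\[
-\im h_{-\mu}(x)=\mathbf 1_Z(\mu)F^+_\mu(x)/D(\mu)
\]
for almost every $\mu>0$. By~\eqref{eq:bound}, this function is bounded in modulus by $Ce^{T\mu}$. Apply Lemma~\ref{lem:inv} to the distribution of $\tau_0$, with $S(\lambda)=h_\lambda(x)$. By Lemma~\ref{lem:bound}, $S$ is bounded near each point of $(-\infty,0)$ and $I(\rho)$ is bounded. Formula~\eqref{eq:density} follows.

Next, let $\Pi(dt)=\PP^x(t<\tau_0<\infty)dt$. Then $S(\lambda)=(h_0(x)-h_\lambda(x))/\lambda$, where $h_0(x)=\PP^x(\tau_0<\infty)$, and $\im S(-\mu)=\im h_{-\mu}(x)/\mu$. Again $I(\rho)$ is bounded for $\rho\ge1$. The functions $\lambda\mapsto h_{\eps\lambda}(x)$, $0<\eps<1$, are uniformly bounded in the slit disc of radius $2$. On $(0,2)$ they converge to $h_0(x)$ as $\eps\to0^+$. By Vitali's theorem and bounded convergence,
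\[
\eps I(\eps)\le\int_{-\pi}^\pi|h_0(x)-h_{\eps e^{i\gamma}}(x)|\,d\gamma\to0 .
\]
Hence Lemma~\ref{lem:inv} applies to every sequence $\eps_n\to0^+$, and~\eqref{eq:tail} holds in the sense of distributions on $(T,\infty)$. The $t$-derivatives of the truncated integrals in~\eqref{eq:tail} converge locally uniformly, because~\eqref{eq:density} converges absolutely. So the truncated integrals themselves converge locally uniformly. The left-hand side of~\eqref{eq:tail} is continuous on $(T,\infty)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Replacing $X_t$ by $-X_t$ if necessary, we may assume that $\kappa>0$ and $x<0$. Let $T=T(x)=\kappa|x|$. We estimate $h_\lambda(x)$ for $\lambda=\rho e^{2\pi i/3}$, $\rho\to\infty$.

By~\eqref{eq:growth}, $\psi(\rho z)/\rho\to-iz/\kappa$ locally uniformly in $\re z>0$. By Hurwitz's theorem, $\lambda+\psi$ has a zero $\xi_\lambda=\kappa\rho e^{i\pi/6}+o(\rho)$, and $\psi'(\xi_\lambda)\to-i/\kappa$. It is the only zero in $Q$. Let $L=3M(1+\rho)$. We have $\re\psi=o(\rho)$ uniformly on $[-L,L]$, so $|\lambda+\psi|\ge\rho/4$ there for large $\rho$. With~\eqref{eq:far}, this shows that $A_\lambda$ is defined and $\sup|A_\lambda|=O(\rho)$. Moving the contour $\Gamma_{\pi/3,L}$ to $\RR$, we see that~\eqref{eq:pole} holds for these $\lambda$. Hence $u_\lambda(0)=O(\rho)$ and $|u_\lambda(-x)|=e^{T\rho/2+o(\rho)}$, so that
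\begin{equation}\label{eq:lower}
|h_\lambda(x)|\ge e^{T\rho/2+o(\rho)} .
\end{equation}

Suppose that the distribution function of $\tau_0$ is real-analytic at $T$. By~\eqref{eq:density}, for some $\delta\in(0,T/2)$ the distribution has a density $q$ on $(T-2\delta,\infty)$, which extends holomorphically to $\{|t-T|<2\delta\}\cup\{\re t>T\}$. This extension is bounded in $\re t\ge T+\delta/2$. Put $t_0=T-\delta$. Then $q$ is bounded and holomorphic in the angle $-\frac\pi4\le\Arg(t-t_0)\le0$. By Cauchy's theorem,
\[
h_\lambda(x)=\EE^x(e^{-\lambda\tau_0};\,\tau_0\le t_0)+\int_{t_0}^{t_0+e^{-i\pi/4}\infty}e^{-\lambda t}q(t)\,dt
\]
for $\lambda>0$. By analytic continuation, the same holds for $|\Arg\lambda-\frac\pi4|<\frac\pi2$. For $\lambda=\rho e^{2\pi i/3}$, $\rho\ge1$, this gives $|h_\lambda(x)|\le Ce^{t_0\rho/2}$, contrary to~\eqref{eq:lower}. The last assertion of the theorem follows, since convergent Laplace integrals are real-analytic.
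\end{proof}

\begin{example}\label{ex:improper}
We show that the integral in~\eqref{eq:tail} need not converge absolutely. Let $s_k=4^{-k}$ and
\[
\Psi(z)=-\psi(-iz)=z+\sum_{k=1}^\infty\frac1{k^2}\,\frac{z^2}{z+s_k}.
\]
Then $X_t$ is a positive drift minus a compound Poisson process with completely monotone jumps, so our assumptions hold and $\kappa>0$.

For a process with no positive jumps, $u_\lambda(y)=\Phi'(\lambda)e^{-\Phi(\lambda)y}-W^{(\lambda)}(-y)$ for $y\ne0$, where $\Phi$ is the inverse of $\Psi$. The scale function $W^{(\lambda)}(x)$ vanishes for $x<0$. For $x>0$ it is entire in $\lambda$, real for real $\lambda$, and positive at $\lambda=0$ (\cite{kyprianou}, Chapter~8). Fix $x>0$. We obtain
\[
h_\lambda(x)=\frac1{h_\lambda(-x)}-\frac{W^{(\lambda)}(x)}{u_\lambda(0)},
\]
and this persists under analytic continuation. For $\mu\in Z$ the measure $m_\mu$ vanishes on $(0,\infty)$, because $\psi(-is)-\mu<0$ for $s>0$. With $z=i\zeta(\mu)$, formula~\eqref{eq:uZ} therefore gives $u_{-\mu}(0)=1/\Psi'(z)$ and $h_{-\mu}(-x)=e^{-zx}$. Thus
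\[
F^+_\mu(x)/D(\mu)=W^{(-\mu)}(x)\im\Psi'(z)-\im e^{zx}.
\]

Substitute $z=s_k(-1+w/k)$ in the series for $\Psi(z)/z$. The terms with index less than, equal to, and greater than $k$ contribute $0$, $-1/(kw)$ and $1/k$, respectively, each up to $O(k^{-2})$. Hence, locally uniformly in $w\ne0$,
\[
\Psi(z)/s_k=-1+k^{-1}(w+w^{-1}-1)+O(k^{-2}).
\]
Let $\mu=s_k(1+(1-2\cos\gamma)/k)$ with $\gamma\in[\frac\pi6,\frac\pi3]$. By Hurwitz's theorem, for large $k$ the equation $\Psi(z)=-\mu$ has a solution with $w=e^{i\gamma}+o(1)$, and $\Psi'(z)=1-e^{-2i\gamma}+o(1)$, uniformly in $\gamma$. So $\mu\in Z$ and
\[
F^+_\mu(x)/D(\mu)=W^{(0)}(x)\sin2\gamma+o(1).
\]
For large $k$ these $\mu$ form disjoint intervals, whose measure with respect to $d\mu/\mu$ is of order $1/k$. Therefore $\int_{Z\cap(0,1)}|F^+_\mu(x)|/(\mu D(\mu))\,d\mu=\infty$.
\end{example}

\end{document}
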